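\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\setlist{noitemsep,topsep=0.4ex}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ninf}{\mathbb{N}_\infty}
\newcommand{\Ctwo}{\ensuremath{\mathcal{C}^2}}
\newcommand{\Cper}{\ensuremath{\mathcal{C}^2_{\mathrm{per}}}}
\newcommand{\FOP}{\ensuremath{\mathrm{FO}^2_{\mathrm{Pres}}}}
\newcommand{\NExp}{\textsc{NExpTime}}
\newcommand{\NTwoExp}{\textsc{N2ExpTime}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\Lab}{\mathsf{Lab}}
\newcommand{\Tp}{\mathsf{Tp}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\DB}{\mathcal{D}}
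\newcommand{\pr}[1]{\mathtt{#1}}
\newcommand{\defend}{\hfill$\Diamond$}

\title{Periodic Counting at No Extra Cost:\\
Tight Combined and Data Complexity for\\ Monodic Standpoint Two-Variable Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Standpoint logics allow a knowledge base to attribute statements to different, possibly conflicting, perspectives. The monodic standpoint extension of \Ctwo, the two-variable fragment with counting, is known to be \NExp-complete. Once ultimately periodic counting quantifiers such as ``evenly many'' or ``finitely many'' are admitted, the best known upper bound is \NTwoExp, even without modalities.

We close this gap. Satisfiability and finite satisfiability remain \NExp-complete in the presence of periodic counting and linear comparisons between the cardinalities of unary formulae, with all numbers written in binary. This also settles the complexity of the modality-free logic \FOP{} of Benedikt, Kostylev and Tan. We further show that the data complexity is NP-complete, which answers a question of G\'omez \'Alvarez and Rudolph and applies to standpoint versions of the description logics behind OWL. The \NExp{} bound extends to the multi-modal logics $\mathbf K_n$ and $\mathbf{S5}_n$.

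Finally, we consider graded modalities, which count precisifications. Together with periodic counting they cause undecidability, whereas over \Ctwo{} we prove that satisfiability stays decidable.
\end{abstract}

\section{Introduction}

Ontologies about the same subject often disagree. One may classify a structure as a chromosome where another sees a fragment, and their union is then inconsistent or misrepresents one of them. Standpoint logic \citep{GR21} keeps both views by means of labelled modal operators: $\Box_{\mathsf s}\phi$ says that $\phi$ holds under all precise readings compatible with the standpoint $\mathsf s$, and $\Diamond_{\mathsf s}\phi$ says that it holds under some. For example,
\[
\Box_{\mathsf{Cyto}}\,\forall x.\Big(\pr{Diploid}(x)\to
\#y.\big(\pr{HasPart}(x,y)\wedge\Diamond_{\mathsf{Mol}}\,\pr{Chromosome}(y)\big)\in2\N\Big)
\]
states that, for the cytologist, a diploid cell has an even number of parts that a molecular biologist might call chromosomes. This formula is \emph{monodic}: no modal operator is applied to a formula with two free variables. It also counts modulo~2, which is impossible in first-order logic.

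Monodic standpoints can be added to the description logics (DLs) $\mathcal{EL}$ and $\mathcal{SHIQ}$ without raising the complexity of reasoning \citep{GRS23,GR24}. \citet{GR25} proved the same for \Ctwo. They gave a polynomial translation into plain \Ctwo, which is \NExp-complete \citep{PH05}. \citet{AHKMW25} obtained this complexity for monodic \Ctwo{} over the modal logics $\mathbf K_n$ and $\mathbf{S5}_n$, with non-rigid constants.

For formulae like the one above, the picture has been incomplete. The logic \FOP{} of \citet{BKT24} has a quantifier $\exists^S$ for every ultimately periodic set $S\subseteq\N\cup\{\infty\}$. They showed that it is decidable in \NTwoExp, and the known lower bound is \NExp. The monodic standpoint extension inherits this gap \citep{GR25}. Global cardinality constraints are known to be harmless for plain \Ctwo{} over finite structures \citep{Rud19,BLT26}, but to our knowledge no tight bound was available for unguarded congruences with a free variable. \citet{GR25} also ask for the data complexity of their formalism; for plain \Ctwo{} it is NP-complete \citep{PH09}.

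We resolve both problems with one algorithm. Section~\ref{sec:prelim} introduces a logic \Cper{} that contains \FOP{} and global cardinality constraints. In Section~\ref{sec:sat} we show that satisfiability of a monodic standpoint \Cper{} sentence $\phi$ together with a database $\DB$ can be decided in nondeterministic time
\[
2^{\mathrm{poly}(|\phi|)}\cdot\mathrm{poly}(|\DB|).
\]
We also extend the \NExp{} bound to $\mathbf K_n$ and $\mathbf{S5}_n$. Section~\ref{sec:dl} draws the consequences for ontology languages. Section~\ref{sec:graded} asks whether precisifications can be counted as freely as domain elements. They cannot, but graded modalities over \Ctwo{} turn out to be decidable.

Several of our tools are borrowed. Treating a few elements individually as ``kings'' goes back to \citet{GKV97}. Counting local profiles by integer programs with sparse solutions is due to \citet{PH05,PH10}. Swapping edges to remove parallel ones is part of the biregular graph method \citep{KT15,BKT24}, and making all 2-types asymmetric is a device of \citet{BLPT26}. In the modal step we use the permutational closure of \citet{GR25} and a form of the weak quasimodels of \citet{AHKMW25}. The main new ingredient is Lemma~\ref{lem:realise}, which shows that exponentially many linear conditions suffice to meet all periodic requirements at once, over finite and infinite domains alike.

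\section{Preliminaries}\label{sec:prelim}

We let $\Ninf=\N\cup\{\infty\}$, with the usual arithmetic and $0\cdot\infty=0$. We write $|X|=\infty$ for every infinite set $X$. A set $S\subseteq\Ninf$ is \emph{ultimately periodic} if it is a finite union of sets $a+b\N$ with $a,b\in\N$, possibly together with $\{\infty\}$. It is given by listing its \emph{offsets} $a$ and \emph{periods} $b$. All numbers are written in binary.

\subsection{Standpoint Logic with Periodic Counting}

\begin{definition}
A signature consists of predicates of arity at most two, constants, and standpoint symbols, among them $*$. \emph{Standpoint expressions} $\mathsf e$ are built from standpoint symbols by $\cap$, $\cup$ and $\setminus$. \emph{Atoms}, including equalities, are formed from constants and the variables $x,y$. The \emph{counting terms} and \emph{formulae} of \emph{monodic standpoint \Cper} are given by
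\begin{align*}
t&::=a_0+a_1\cdot\#\xi.\phi_1+\dots+a_r\cdot\#\xi.\phi_r,\\
\phi&::=\mathit{atom}\mid\neg\phi\mid\phi\wedge\phi\mid t\in S\mid t\le t'\mid\Diamond_{\mathsf e}\phi .
\end{align*}
Here $a_j\in\N$, the set $S$ is ultimately periodic, and all summands of a term bind the same variable $\xi\in\{x,y\}$. We require that $t\le t'$ has no free variable and that $\Diamond_{\mathsf e}\phi$ has at most one. A \emph{database} is a formula built from variable-free atoms by $\neg$, $\wedge$ and $\Diamond_{\mathsf e}$.\defend
\end{definition}

We write $|\phi|$ for the length of $\phi$. The formula $\#\xi.\phi\in S$ is the quantification $\exists^S\xi.\phi$ of \FOP. It covers $\exists$, $\forall$ and the counting quantifiers of \Ctwo. The other connectives and $\Box_{\mathsf e}$ are abbreviations. The restriction on $t\le t'$ is needed, because comparisons with a free variable lead to undecidability even without modalities \citep{BOPT21}.

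\begin{definition}
A \emph{standpoint structure} $\langle\Delta,\Pi,\sigma,\gamma\rangle$ has a non-empty domain $\Delta$ and a non-empty set $\Pi$ of \emph{precisifications}, or \emph{worlds}. The function $\sigma$ assigns a subset of $\Pi$ to each standpoint symbol, with $\sigma(*)=\Pi$, and is extended to standpoint expressions in the obvious way. The function $\gamma$ assigns a first-order structure over $\Delta$ to each world, such that constants have the same value in all worlds.

At a given world and assignment, $\#\xi.\phi$ denotes the number, in $\Ninf$, of values for $\xi$ that make $\phi$ true. The formula $\Diamond_{\mathsf e}\phi$ holds if $\phi$ holds under the same assignment at some world in $\sigma(\mathsf e)$. The other cases are standard. A \emph{model} of a sentence satisfies it at all worlds, and it is \emph{finite} if $\Delta$ is.\defend
\end{definition}

Finite satisfiability reduces to satisfiability by adding the conjunct $\#x.(x=x)\in\N$, so we will deal with the latter only.

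\subsection{Transformations}

We adapt the simplifications of \citet{GR25}, taking care that the transformed sentence does not depend on the data. A pair $(\phi,\DB)$ of a sentence and a database is \emph{frugal} if it uses no nullary predicates and no modality other than $\Diamond=\Diamond_*$, and if $\phi$ has no constants while $\DB$ has at least one.

\begin{lemma}\label{lem:frugal}
Given $(\phi,\DB)$, one can compute in polynomial time a frugal pair $(\phi',\DB')$ such that $\phi\wedge\DB$ and $\phi'\wedge\DB'$ are equisatisfiable and $\phi'$ depends only on $\phi$.
\end{lemma}

\begin{proof}
Read $*$ as true, the other standpoint symbols as nullary predicates, and the set operations as connectives. Then replace each $\Diamond_{\mathsf e}\psi$ by $\Diamond(\mathsf e\wedge\psi)$. Next, take a fresh constant $o_0$, add $o_0=o_0$ to $\DB$, and replace each nullary predicate $\pr N$ by $\pr P_{\pr N}(o_0)$.

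For every constant $o$ now in $\phi$, add $\exists^{=1}x.\pr P_o(x)$ to $\phi$ and $\pr P_o(o)$ to $\DB$. Thus $\pr P_o$ denotes $\{o\}$ in all worlds. As long as an atom $\alpha$ of $\phi$ contains a constant $o$, replace it by $\exists\xi.(\pr P_o(\xi)\wedge\alpha[\xi/o])$, where $\xi$ does not occur in $\alpha$. Every step preserves satisfiability and creates no free variables.
\end{proof}

\subsection{Tools}

A \emph{constraint} is an existentially quantified Boolean combination of linear inequalities and congruences over $\Ninf$, where congruences hold only between finite values. We use three known facts.
\begin{enumerate}[label=(K\arabic*)]
\item\label{k:np} Satisfiability of constraints is in NP. One guesses the infinite variables and is left with existential Presburger arithmetic \citep[see][]{BKT24}.
\item\label{k:es} A non-negative integer combination of vectors in $\{0,\dots,W\}^g$, with $g,W\ge1$, is also such a combination of at most $2g\log_2(4gW)$ of these vectors \citep{ES06}.
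\item\label{k:hak} A finite graph has an orientation with prescribed out-degrees $o(u)$ iff $\sum_uo(u)$ is its number of edges and every vertex set $X$ spans at most $\sum_{u\in X}o(u)$ edges \citep{Hak65}.
\end{enumerate}

\section{Satisfiability in Monodic Standpoint \Cper}\label{sec:sat}

We fix a frugal pair $(\phi,\DB)$ and proceed as follows. In Section~\ref{sec:colours} we view a single world as a coloured and labelled complete graph. In Section~\ref{sec:blue} we abstract such a graph to a \emph{blueprint}, which records only reduced degrees, and in Section~\ref{sec:realise} we show that every blueprint can be turned back into a graph. This gives a short arithmetical description of the possible sizes of the colour classes (Section~\ref{sec:census}). These descriptions are then combined across worlds in Sections~\ref{sec:assemble} and~\ref{sec:multi}.

\begin{example}\label{ex}
Consider the sentence stating that $\pr R$ is a tournament and that $\forall x.(\#y.\pr R(y,x)\in2\N)$. A model with $n$ elements can exist only if $\binom n2$ is even. There is also a countably infinite model, and in it every pair of elements contributes to a count that has to remain finite. So, unlike in \Ctwo, we cannot fill most pairs with a relationship that nobody counts.\defend
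\end{example}

\subsection{Colours and Labels}\label{sec:colours}

Call a subformula $\chi$ of $\phi$ \emph{complex} if it has the form $t\in S$, $t\le t'$ or $\Diamond\psi$. It has at most one free variable. Let $\xi_\chi$ be this variable, or $x$ if there is none. We introduce a fresh unary predicate $\pr P_\chi$ for each complex $\chi$, and we let $\psi^\flat$ be the result of replacing the maximal complex subformulae $\chi$ of $\psi$ by $\pr P_\chi(\xi_\chi)$. For a term $t$, we obtain $t^\flat$ by doing so in each summand. Let $\Sigma$ consist of the predicates of $\phi$ and all $\pr P_\chi$. A \emph{1-type} is a truth assignment to the $\Sigma$-atoms in $x$. A \emph{2-type} is a truth assignment to the $\Sigma$-atoms in $x,y$ with $x\ne y$.

Let $\chi_i=(t_i\in S_i)$, for $1\le i\le m$, be the subformulae of this form. In a $\Sigma$-structure, the value of $t_i^\flat$ under the assignment $x,y\mapsto u$ can be written as
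\[
d_i+\sum_{v\ne u}w_i(u,v),
\]
where $d_i\in\N$ depends only on the 1-type of $u$, and the \emph{weight} $w_i(u,v)\in\N$ depends only on the 2-type of $(u,v)$. We call $\sum_{v\ne u}w_i(u,v)$ the $i$th \emph{counter} of $u$.

Let $\theta\ge1$ be minimal such that it exceeds all offsets in $\phi$, let $p$ be the product of the non-zero periods, and put $q=\theta+p$. Define $\rho(n)=n$ if $n<\theta$ or $n=\infty$. Otherwise let $\rho(n)$ be the number in $\{\theta,\dots,q-1\}$ that is congruent to $n$ modulo $p$. Then $\rho(n+n')$ is determined by $\rho(n)$ and $\rho(n')$. Moreover, $d_i+n\in S_i$ iff $d_i+\rho(n)\in S_i$.

\begin{definition}
A \emph{colour} $c$ is a 1-type together with \emph{quotas} $c_1,\dots,c_m\in\rho(\Ninf)$ such that $\pr P_{\chi_i}(x)$ is true in the 1-type iff $d_i+c_i\in S_i$. A \emph{label} $\tau$ with \emph{source} colour $c$ and \emph{target} colour $c'$ is a 2-type that agrees with the 1-types of $c$ and $c'$, together with a sign $+$ or $-$. Its weights are denoted by $w_i(\tau)$. Its \emph{inverse} $\bar\tau$ is obtained by swapping the two ends and flipping the sign. We write $\Col$ for the set of colours, $\Lab(c,c')$ for the set of labels from $c$ to $c'$, and $\ell$ for the total number of labels.

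A \emph{configuration} is a set of coloured elements in which each pair $u\ne v$ has a label $\lambda(u,v)$ from the colour of $u$ to that of $v$, with $\lambda(v,u)=\overline{\lambda(u,v)}$. If $\lambda(u,v)=\tau$, we speak of a \emph{$\tau$-edge} from $u$ to $v$. A configuration is \emph{sound} if every element meets its quotas, that is, $\rho$ maps its $i$th counter to its $i$th quota for all $i$. Its \emph{census} $z\in\Ninf^{\Col}$ gives the number of elements of each colour.\defend
\end{definition}

We fix a number $N=2^{\mathrm{poly}(|\phi|)}$ that bounds $|\phi|$, $|\Col|$, $\ell$, $q$ and all weights. Every non-empty configuration determines a $\Sigma$-structure.

A 1-type or colour \emph{satisfies} a subformula $\psi$ with at most one free variable if it makes $\psi^\flat[x/y]$ true. A census $z$ gives a value to every closed term: evaluate $\#\xi.\psi$ as the sum of the $z_c$ over the colours $c$ that satisfy $\psi$. We call $z$ \emph{faithful} if each colour with $z_c>0$ satisfies exactly those subformulae $t\le t'$ that are true for these values. Faithfulness is expressed by a constraint of size polynomial in $N$. A configuration is \emph{coherent} if it is non-empty and sound and has a faithful census.

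\begin{lemma}\label{lem:sur}
Consider a world of a standpoint structure.
\begin{enumerate}[label=(\alph*)]
\item Interpret each $\pr P_\chi$ by the elements $u$ such that $\chi$ holds under $x,y\mapsto u$. Then the world is determined by a coherent configuration, and every subformula $\psi$ is equivalent to $\psi^\flat$ there.
\item Conversely, suppose that the world is determined by a coherent configuration, and that $\chi$ is equivalent to $\pr P_\chi(\xi_\chi)$ there for each modal subformula $\chi$ of $\psi$. Then $\psi$ is equivalent to $\psi^\flat$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
The truth of a complex $\chi$ depends only on the value of $\xi_\chi$. This gives the equivalence in (a). To obtain the configuration, take the reduced counters as quotas and choose the signs according to a linear order on the domain. Part (b) is an induction on $\psi$. It uses soundness for $t\in S$, faithfulness for $t\le t'$, and the assumption for modal subformulae.
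\end{proof}

\subsection{Blueprints}\label{sec:blue}

A label $\tau$ with source $c$ is \emph{tight} if $w_i(\tau)>0$ for some $i$ with $c_i<\theta$. It is \emph{free} if $c_i=\infty$ whenever $w_i(\tau)>0$. An element that meets its quotas has at most $m\theta$ outgoing edges with tight labels, and only finitely many with non-free labels. It continues to meet its quotas after either of the following \emph{harmless additions}:
\begin{itemize}
\item its number of $\tau$-edges grows by a finite multiple of $p$, where $\tau$ is not tight;
\item its number of $\tau$-edges grows by any amount in $\Ninf$, where $\tau$ is free.
\end{itemize}
We put $Z=40(\ell+m)q^2$. It is essential that $Z$ does not depend on the number of kings in the next definition.

\begin{definition}\label{def:blue}
Let $K$ be a finite configuration, whose elements we call \emph{kings}. A \emph{profile} $s$ over $K$ consists of a colour $c$, a label $s(k)$ from $c$ to the colour of each king $k$, and a value $s(\tau)\in\rho(\Ninf)$ for each label $\tau$. We require that $s(\tau)=0$ unless $\tau$ has source $c$, and that
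\begin{equation}\label{eq:profile}
\rho\Big(\sum_{k\in K}w_i(s(k))+\sum_\tau s(\tau)\,w_i(\tau)\Big)=c_i\qquad\text{for all }i.
\end{equation}
Let $U$ be a set of \emph{commoners}, disjoint from $K$, with a profile $s_u$ for each $u\in U$. Let $U_c$ be the set of commoners of colour $c$, and put
\[
n_c=|U_c|,\qquad E_\tau=\sum_{u\in U}s_u(\tau),\qquad I_{k,i}=\sum_{u\in U}w_i\big(\overline{s_u(k)}\big).
\]
These data form a \emph{blueprint} if the following conditions hold.
\begin{enumerate}[label=(B\arabic*)]
\item\label{b1} For each king $k$ and each $i$, the $i$th quota of $k$ is $\rho\big(I_{k,i}+\sum_{k'\in K\setminus\{k\}}w_i(\lambda(k,k'))\big)$.
\item\label{b2} Each $n_c$ and each $E_\tau$ is either $0$ or at least $Z$.
\item\label{b3} $E_\tau$ and $E_{\bar\tau}$ are both $0$, or both $\infty$, or both finite, positive and congruent modulo $p$. If $\tau$ is tight, then $E_\tau\ge E_{\bar\tau}$.
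\item\label{b4} If $u\in U_c$ and $n_{c'}<\infty$, then $\sum_{\tau\in\Lab(c,c')}s_u(\tau)$ is finite and congruent to $|U_{c'}\setminus\{u\}|$ modulo $p$.
\item\label{b5} If $n_c<\infty$, then the sum of the $E_\tau$ over the labels $\tau\in\Lab(c,c)$ with sign $+$ is congruent to $\binom{n_c}2$ modulo $p$.
\item\label{b6} If $n_c,n_{c'}>0$, then $\Lab(c,c')$ contains a \emph{filler}. This is a label $\tau$ such that neither $\tau$ nor $\bar\tau$ is tight, and $\tau$ is free if $n_{c'}=\infty$.\defend
\end{enumerate}
\end{definition}

Condition \ref{b5} accounts for the parity obstruction in Example~\ref{ex}. Condition \ref{b6} does not ask for a label that is free in both directions, since the example shows that there need not be one.

\begin{lemma}\label{lem:extract}
Let $V$ be a sound configuration and $K_0\subseteq V$ finite. Then there is a subconfiguration $K\supseteq K_0$ with $|K|\le|K_0|+Z(|\Col|+\ell)$ and a blueprint over $K$ whose commoners are the elements of $V\setminus K$, with the same colours.
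\end{lemma}

\begin{proof}
Start with $K=K_0$. For a colour $c$, consider the set of elements of colour $c$ outside $K$. For a label $\tau$, consider the set of elements outside $K$ that have a $\tau$-edge to an element outside $K$. While one of these sets is non-empty and has fewer than $Z$ elements, move it into $K$. The set for that colour or label then stays empty, which gives the bound on $|K|$.

Let $U=V\setminus K$ and $s_u(k)=\lambda(u,k)$. Let $s_u(\tau)$ be the image under $\rho$ of the number of $\tau$-edges from $u$ into $U$. Soundness gives \eqref{eq:profile} and \ref{b1}, and the choice of $K$ gives \ref{b2}.

Let $F$ be the number of $\tau$-edges within $U$, which is also the number of $\bar\tau$-edges. Then $E_\tau$ is zero or infinite exactly when $F$ is. For finite $F$ we have $E_\tau\le F$ and $E_\tau\equiv F\pmod p$. If $\tau$ is tight, then $E_\tau=F$, because each element has fewer than $\theta$ outgoing $\tau$-edges. This proves \ref{b3}. Condition \ref{b4} counts the edges from $u$ into $U_{c'}$, and \ref{b5} counts the unordered pairs in $U_c$.

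For \ref{b6}, choose disjoint sets $A\subseteq U_c$ and $B\subseteq U_{c'}$ of size $2m\theta+1$ each, using \ref{b2}. If $n_{c'}=\infty$, we can choose $B$ so that all edges from $A$ to $B$ have free labels. At most $2m\theta(2m\theta+1)<|A||B|$ pairs in $A\times B$ have a tight label in one of the two directions. The label of any other pair is a filler.
\end{proof}

\subsection{Realising Blueprints}\label{sec:realise}

We now prove the converse. The idea is to realise the reduced degrees by a sparse graph first. The remaining pairs then come in multiples of $p$ wherever this matters, and they can be covered by fillers.

\begin{lemma}\label{lem:realise}
For every blueprint with countable $U$, there is a sound configuration on $K\cup U$ that extends $K$ and gives the commoners their prescribed colours.
\end{lemma}

\begin{proof}
Label the pairs of a commoner and a king as the profiles prescribe. By \ref{b1}, all kings now meet their quotas. We label the pairs of commoners so that, for each $u$, the numbers of $\tau$-edges from $u$ into $U$ arise from the values $s_u(\tau)$ by finitely many harmless additions. By \eqref{eq:profile}, this proves the lemma. Throughout, placing a $\tau$-edge from $a$ to $b$ also places a $\bar\tau$-edge from $b$ to $a$. We use the convention $n/\infty=0$ for finite $n$.

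\smallskip\noindent\emph{Step 0: demands.}
Let $A_\tau$ and $B_\tau$ be the sets of commoners with the source colour and the target colour of $\tau$. Call $\tau$ \emph{finite} if $0<E_\tau<\infty$, and \emph{infinite} if $E_\tau=\infty$. In both cases $\bar\tau$ is of the same kind by \ref{b3}, and so $|A_\tau|,|B_\tau|\ge Z$ by \ref{b2}. We define a \emph{demand} $e_u(\tau)$ for each $u\in A_\tau$, which is $0$ if $E_\tau=0$.

For finite $\tau$, let $L_\tau=\max(E_\tau,E_{\bar\tau})\ge Z$. By \ref{b3}, the difference $L_\tau-E_\tau$ is a multiple of $p$, and it is zero if $\tau$ is tight. Distribute it over $A_\tau$ in portions of size $p$, as evenly as possible; if $A_\tau$ is infinite, no element gets more than one portion. Let $e_u(\tau)$ be $s_u(\tau)$ plus the share of $u$. These demands sum to $L_\tau$, and
\begin{equation}\label{eq:demand}
e_u(\tau)\le2q+\frac{L_\tau}{|A_\tau|},\qquad\frac{L_\tau}{|A_\tau||B_\tau|}\le\frac qZ .
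\end{equation}
The second inequality holds because $L_\tau\le q\max(|A_\tau|,|B_\tau|)$.

For infinite $\tau$, let $e_u(\tau)=\infty$ for all $u\in A_\tau$ if $\tau$ is free and $B_\tau$ is infinite. Otherwise let $e_u(\tau)=s_u(\tau)$. In the latter case the demand is finite, since by \eqref{eq:profile} and \ref{b4},
\begin{equation}\label{eq:inf}
s_u(\tau)=\infty\ \text{ implies that $\tau$ is free and $B_\tau$ is infinite.}
\end{equation}

All demands arise from the profiles by harmless additions. If $u\in U_c$ and $0<n_{c'}<\infty$, then every $\tau\in\Lab(c,c')$ satisfies $e_u(\tau)\equiv s_u(\tau)\pmod p$ and $e_u(\tau)\le3qn_{c'}/Z$. With \ref{b4} we obtain
\begin{equation}\label{eq:quarter}
\sum_{\tau\in\Lab(c,c')}e_u(\tau)\le\frac{n_{c'}}4
\qquad\text{and}\qquad
\sum_{\tau\in\Lab(c,c')}e_u(\tau)\equiv|U_{c'}\setminus\{u\}|\pmod p .
\end{equation}

\smallskip\noindent\emph{Step 1: finite labels.}
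We meet the demands for the pairs $\{\tau,\bar\tau\}$ of finite labels in order of increasing $L_\tau$. Let $\tau$ be the current label, and drop the subscript from $A_\tau$, $B_\tau$ and $L_\tau$. Consider the multisets of $L$ \emph{arcs} in $A\times B$ in which each $a\in A$ is the tail of $e_a(\tau)$ arcs and each $b\in B$ is the head of $e_b(\bar\tau)$ arcs. Such multisets exist, as we allow loops and repetitions. Choose one that covers as many two-element sets $\{a,b\}$ as possible among those not yet labelled. We claim that it covers $L$ of them, so that its arcs can serve as the $\tau$-edges.

Otherwise, some arc $(a,b)$ can be removed without uncovering any such set. Put $\alpha=2q+L/|A|$ and $\beta=2q+L/|B|$. Let $X$ consist of $a$ and all commoners in $B$ that are joined to $a$ by an arc, in either direction, or by an earlier edge. Define $Y$ in the same way from $b$ and $A$. By \eqref{eq:demand} and the order of the labels, $|X|\le1+\ell\alpha\le2\ell\alpha$, and likewise $|Y|\le2\ell\beta$. Each element is the head of at most $\beta$ arcs and the tail of at most $\alpha$ arcs. Hence the number of arcs with head in $X$ or tail in $Y$ is at most
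\[
4\ell\alpha\beta\le4\ell\Big(4q^2+\frac{4qL}Z+\frac{qL}Z\Big)\le\frac{36\,\ell q^2}Z\,L<L .
\]
So there is an arc $(a',b')$ with $a'\notin Y$ and $b'\notin X$. In particular, $b'\ne b$.

Replace $(a,b)$ and $(a',b')$ by $(a,b')$ and $(a',b)$. This preserves all degrees. The removal uncovers at most one set, and none if $a'=b'$. The two new arcs are not loops, and they cover sets that were neither labelled nor covered before. These two sets are distinct unless $a=b$ and $a'=b'$. In either case the number of covered sets grows, a contradiction.

\smallskip\noindent\emph{Step 2: infinite labels.}
So far, only finitely many pairs of commoners are labelled. We now perform the following tasks in an $\omega$-sequence in which every task occurs infinitely often.
\begin{itemize}
\item For an infinite label $\tau$ and $u\in A_\tau$: if $u$ has fewer than $e_u(\tau)$ $\tau$-edges into $U$, add one. Its other end is some $b\in B_\tau\setminus\{u\}$ that has fewer than $e_b(\bar\tau)$ $\bar\tau$-edges into $U$, such that $\{u,b\}$ is neither labelled nor reserved.
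\item For $u\in U_c$ and $c'$ with $n_c=n_{c'}=\infty$: \emph{reserve} a new unlabelled pair $\{u,b\}$ with $b\in U_{c'}$.
\end{itemize}
The second task is always possible, as each stage has touched only finitely many commoners. For the first, suppose that $B_\tau$ is infinite. The demands $e_b(\bar\tau)$ are then all infinite, or they are all finite with an infinite sum. Either way infinitely many of them are positive, and we can pick an untouched $b$.

Suppose instead that $B_\tau$ is finite. Since $E_{\bar\tau}=\infty$, some $s_b(\bar\tau)$ is infinite. By \eqref{eq:inf}, $\bar\tau$ is free and $A_\tau$ is infinite. Hence $u\notin B_\tau$ and $e_b(\bar\tau)=\infty$ for all $b\in B_\tau$. No pair from $u$ into $B_\tau$ is reserved, and by \eqref{eq:quarter} at most a quarter of these pairs are labelled. So again $b$ exists.

In the limit, all demands are met exactly.

\smallskip\noindent\emph{Step 3: filling.}
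Call the pairs that are still unlabelled \emph{blank}. By \eqref{eq:quarter}, the number of blank pairs from a commoner into a finite class $U_{c'}$ is a multiple of $p$. We fix fillers according to \ref{b6} and treat each unordered pair of non-empty classes $U_c,U_{c'}$ once.

(i) \emph{The classes differ and one of them, say $U_c$, is finite.} Label all blank pairs from $U_c$ to $U_{c'}$ by the filler $\tau\in\Lab(c,c')$. Each element of $U_{c'}$ gains a multiple of $p$ many $\bar\tau$-edges. Each element of $U_c$ gains a multiple of $p$ many $\tau$-edges, unless $U_{c'}$ is infinite, in which case $\tau$ is free. All these additions are harmless.

(ii) \emph{The classes coincide and have finite size $n$.} Let $H$ be the graph of blank pairs in $U_c$. Its degrees are multiples of $p$, and so is its number of edges, by \ref{b5}. By \eqref{eq:quarter}, its degrees are at least $3n/4-1$. Hence a set $X$ with $|X|\le n/2$ is left by at least $|X|n/4\ge2p|X|$ edges.

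Round each $\deg(u)/2$ down to a multiple of $p$, and then add $p$ at as many distinct vertices as needed for the resulting numbers $o(u)$ to sum to the number of edges. The deviations $o(u)-\deg(u)/2$ have absolute value at most $p$ and sum to zero. So their sum over any set $X$ is at least $-p\min(|X|,n-|X|)$. If $X$ spans $f$ edges and is left by $f'$ edges, then
\[
\sum_{u\in X}o(u)\ge f+\frac{f'}2-p\min(|X|,n-|X|)\ge f .
\]
By \ref{k:hak}, $H$ has an orientation with out-degrees $o(u)$. All its out-degrees and in-degrees are multiples of $p$. Labelling each oriented edge by the filler in $\Lab(c,c)$ is therefore harmless.

(iii) \emph{Both classes are infinite, and possibly equal.} Thanks to the reserved pairs, all degrees in the graph of blank pairs between them are infinite. Enumerate its vertices. When a vertex is reached, only its finitely many edges to earlier vertices have been oriented. Orient fewer than $p$ further edges towards it, so that its in-degree becomes a multiple of $p$, and orient all its other edges away from it.

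Label each edge oriented from $a$ to $b$ by the filler from the colour of $a$ to that of $b$. The outgoing edges of a vertex carry a free label. Its incoming edges add a multiple of $p$ to a single non-tight label. Both additions are harmless.
\end{proof}

\subsection{Describing Censuses}\label{sec:census}

There are doubly exponentially many profiles, but few of them are needed at a time. If $V$ is a configuration that extends $K_0$, its \emph{census outside $K_0$} is the census of $V\setminus K_0$.

\begin{theorem}\label{thm:census}
There is a nondeterministic algorithm that, given $\phi$ and a finite configuration $K_0$, runs in time polynomial in $N+|K_0|$ and outputs a constraint $\Theta(z)$, such that the following are equivalent for $z\in\Ninf^{\Col}$:
\begin{enumerate}[label=(\alph*)]
\item some sound configuration extending $K_0$ has census $z$ outside $K_0$;
\item some countable sound configuration extending $K_0$ has census $z$ outside $K_0$;
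\item $z$ satisfies the output of some run.
\end{enumerate}
\end{theorem}

\begin{proof}
The algorithm guesses a configuration $K\supseteq K_0$ within the size bound of Lemma~\ref{lem:extract}. With $g=|\Col|+\ell+m|K|$, it then guesses at most $g+2g\log_2(4gN)$ profiles over $K$. For each of them, an existentially quantified variable $h_s$ gives the number of commoners with profile $s$. The $g$ quantities $n_c$, $E_\tau$ and $I_{k,i}$ are linear in the $h_s$.

The constraint $\Theta$ states \ref{b1}--\ref{b6}, and it states that $z_c$ is $n_c$ plus the number of kings of colour $c$ outside $K_0$. Here \ref{b4} is imposed on each profile with $h_s>0$. Condition \ref{b5} is written as a case distinction on $n_c$ modulo $2p$, which determines $\binom{n_c}2$ modulo $p$. Thus $\Theta$ has polynomial size. By Lemma~\ref{lem:realise}, (c) implies (b), and (b) trivially implies (a).

Assume (a), and take the blueprint from Lemma~\ref{lem:extract}. Each profile $s$ in use contributes a vector $v(s)\in\{0,\dots,N,\infty\}^g$ per commoner to the $g$ quantities. Any change of multiplicities that preserves $\sum_sh_sv(s)$ and introduces no new profile yields a blueprint again.

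There are finitely many profiles, so each infinite coordinate of the sum is made infinite by a single summand. For each such coordinate, keep one such profile with its multiplicity. Among the other profiles, discard those with infinite multiplicity; they vanish on all finite coordinates. Apply \ref{k:es} to the remaining ones, restricted to the finite coordinates (if there are no finite coordinates, discard them all). At most $g+2g\log_2(4gN)$ profiles are left, which gives (c).
\end{proof}

\subsection{Assembling Precisifications}\label{sec:assemble}

The \emph{modal type} of a colour or 1-type is the set of modal subformulae that it satisfies. We can now prove the main result.

\begin{theorem}\label{thm:main}
Given a monodic standpoint \Cper{} sentence $\phi$ and a database $\DB$, satisfiability and finite satisfiability of $\phi\wedge\DB$ can be decided in nondeterministic time $2^{\mathrm{poly}(|\phi|)}\cdot\mathrm{poly}(|\DB|)$.
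\end{theorem}

\begin{proof}
By Lemma~\ref{lem:frugal}, we may assume that $(\phi,\DB)$ is frugal. Guess a set $K_0$ of \emph{named} elements, a surjection from the constants of $\DB$ onto $K_0$, and a positive number $r\le1+|\DB|+|\phi|(|K_0|+|\Col|)$. For each $j\in\{1,\dots,r\}$, guess a configuration $K_0^j$ on $K_0$, and an interpretation over $K_0$ of the predicates that occur only in $\DB$. Check that the resulting standpoint structure, with domain $K_0$ and $r$ worlds, is a model of $\DB$.

Next, run the algorithm of Theorem~\ref{thm:census} on each $K_0^j$ to obtain $\Theta_j(z^j)$. Say that a colour $c$ \emph{occurs} in $j$ if $z^j_c>0$ or $c$ is used in $K_0^j$. Accept if the $\Theta_j$ can be satisfied together with the following conditions.
\begin{enumerate}[label=(M\arabic*)]
\item\label{m1} For each $j$, the sum of $z^j$ and the census of $K_0^j$ is faithful. Each colour occurring in $j$ satisfies $\phi$, and it satisfies a subformula $\Diamond\psi$ whenever it satisfies $\psi$.
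\item\label{m2} Each named element has the same modal type for all $j$. For each modal type, the sum of the $z^j_c$ over the colours of this type is the same for all $j$.
\item\label{m3} If $\Diamond\psi$ is in the modal type of a named element, then its colour in some $K_0^j$ satisfies $\psi$. If $z^j_c>0$ and $c$ satisfies $\Diamond\psi$, then $z^{j'}_{c'}>0$ for some $j'$ and some $c'$ that satisfies $\psi$ and has the modal type of $c$.
\end{enumerate}
All this is a constraint of size polynomial in $N+|\DB|$, so \ref{k:np} gives the time bound.

Suppose that $\phi\wedge\DB$ has a model. View its worlds as coherent configurations by Lemma~\ref{lem:sur}(a), and let $K_0$ consist of the values of the constants. The modal type of an element does not depend on the world. Select one arbitrary world, and a witnessing world for each true modal subformula of $\DB$. Also select a witnessing world for each formula in the modal type of each named element, and do the same for one unnamed element of each modal type that has one. The selection preserves the truth values of all subformulae of $\DB$, and the selected worlds satisfy \ref{m1}--\ref{m3}. So the algorithm has an accepting run.

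Conversely, an accepting run provides countable coherent configurations $V_j$ that extend the $K_0^j$. By \ref{m2}, we may assume that they share a domain $\Delta$ and that each element has the same modal type in all of them. Predicates that occur only in $\DB$ are interpreted as guessed. As worlds we take the images of the $V_j$ under all permutations of $\Delta$ that fix $K_0$ pointwise and preserve modal types. Their restrictions to $K_0$ are the guessed ones, so $\DB$ holds.

We show by induction that each subformula of $\phi$ is equivalent to its $\flat$-version in all worlds. By Lemma~\ref{lem:sur}(b), it suffices to treat $\Diamond\psi$. If $\psi$ holds of $u$ in some world, then $\Diamond\psi$ is in the modal type of $u$, by induction and \ref{m1}. Now suppose that $\Diamond\psi$ is in the modal type of $u$. By \ref{m3}, some $V_j$ contains an element $u'$ of that modal type whose colour satisfies $\psi$, where $u'=u$ if $u$ is named and $u'$ is unnamed otherwise. Exchanging $u$ and $u'$ in $V_j$ yields a world in which $\psi$ holds of $u$. This completes the induction, and $\phi$ holds in all worlds by \ref{m1}.
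\end{proof}

Plain \Ctwo{} is \NExp-hard \citep{PH05}. Moreover, a fixed two-variable sentence expresses 3-colourability of a graph whose edges are given as a database. Hence both bounds are tight.

\begin{corollary}\label{cor:main}
Satisfiability and finite satisfiability are \NExp-complete for every logic between plain \Ctwo{} and monodic standpoint \Cper, in particular for \FOP{} and monodic standpoint \FOP. Their data complexity, with $\phi$ fixed and $\DB$ as input, is NP-complete.
\end{corollary}

\subsection{Several Modalities}\label{sec:multi}

Theorem~\ref{thm:census} also lifts the result of \citet{AHKMW25} on constant domains from \Ctwo{} to \Cper. Replace the standpoint modalities by operators $\Diamond_1,\dots,\Diamond_n$, interpreted over Kripke structures with a constant domain. The accessibility relations are arbitrary in $\mathbf K_n$ and equivalence relations in $\mathbf{S5}_n$. Constants may be non-rigid, and a sentence is satisfiable if it holds at some world.

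\begin{theorem}
Satisfiability in monodic \Cper{} over $\mathbf K_n$ and over $\mathbf{S5}_n$ is \NExp-complete.
\end{theorem}

\begin{proof}
Hardness is inherited from \Ctwo. For membership, replace nullary predicates $\pr N$ by $\exists x.\pr P_{\pr N}(x)$, and rewrite atoms with constants as in Lemma~\ref{lem:frugal}. Below we admit only censuses in which each $\pr P_o$ holds of exactly one element. Lemma~\ref{lem:sur} holds for Kripke structures with the same proof.

Let $h$ be the modal depth of $\phi$. Guess a tree of height at most $h$ and branching at most $|\Col||\phi|$, whose edges are marked with indices $a\in\{1,\dots,n\}$. For each node $\nu$, we require the census $z^\nu$ of a coherent configuration. For each edge $\nu\mu$, we require a matrix $M^{\nu\mu}\in\Ninf^{\Col\times\Col}$ with row sums $z^\nu$ and column sums $z^\mu$. All colours occurring at the root must satisfy $\phi$. For $\mathbf K_n$, we add two conditions for every subformula $\Diamond_a\psi$.
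\begin{enumerate}[label=(T\arabic*)]
\item\label{t1} If $\nu\mu$ is an $a$-edge, $M^{\nu\mu}_{cc'}>0$ and $c'$ satisfies $\psi$, then $c$ satisfies $\Diamond_a\psi$.
\item\label{t2} If $\nu$ has depth below $h$, $z^\nu_c>0$ and $c$ satisfies $\Diamond_a\psi$, then $M^{\nu\mu}_{cc'}>0$ for some $a$-edge $\nu\mu$ and some $c'$ that satisfies $\psi$.
\end{enumerate}
For $\mathbf{S5}_n$, no $a$-edge may directly follow an $a$-edge, and \ref{t2} is required only if $\nu$ is not entered by an $a$-edge. In place of \ref{t1}, we require that $c$ and $c'$ agree on $\Diamond_a\psi$ whenever $M^{\nu\mu}_{cc'}>0$ for an $a$-edge, and that every occurring colour that satisfies $\psi$ also satisfies $\Diamond_a\psi$. The tree has size $2^{\mathrm{poly}(|\phi|)}$, so Theorem~\ref{thm:census} and \ref{k:np} decide in \NExp{} whether such data exist.

Given a model, unravel it from a world that satisfies $\phi$. For each instance of \ref{t2}, choose an element of colour $c$ and a witnessing successor. Let $M^{\nu\mu}_{cc'}$ count the elements that have colour $c$ at $\nu$ and colour $c'$ at $\mu$. All conditions hold.

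Conversely, start with a countable coherent configuration for the root, with domain $\Delta$. Given a world $V$ for $\nu$ and an $a$-edge $\nu\mu$, take as $a$-children of $V$ fresh copies of all coherent configurations $V'$ on $\Delta$ in which, for all $c,c'$, exactly $M^{\nu\mu}_{cc'}$ elements have colour $c$ in $V$ and colour $c'$ in $V'$. If $M^{\nu\mu}_{cc'}>0$, then every element of colour $c$ in $V$ has colour $c'$ in some such $V'$. For $\mathbf K_n$, the $a$th accessibility relation is the $a$-child relation. For $\mathbf{S5}_n$ it is the equivalence closure of this relation, whose classes consist of a world that is not an $a$-child together with its $a$-children.

By induction, a subformula of modal depth $d$ is equivalent to its $\flat$-version at all worlds of depth at most $h-d$. Indeed, for $\Diamond_a\psi$ the accessible worlds are at most one level deeper, so the hypothesis applies to $\psi$ there. One direction then follows from \ref{t1} or its replacement. The other follows from \ref{t2}, applied for $\mathbf{S5}_n$ to the topmost world of the class. The non-modal cases are covered by Lemma~\ref{lem:sur}(b). Hence $\phi$ holds at the root.
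\end{proof}

\section{Application to Ontology Languages}\label{sec:dl}

Monodic standpoint $\mathcal{ALCOIQB}^{\mathsf{Self}}$ \citep{GR25} is a fragment of monodic standpoint \Ctwo{} under the standard translation. Within \Cper, we can add two features. A \emph{periodic number restriction} $\exists^SR.C$ translates to $\#y.(R(x,y)\wedge C(y))\in S$. A \emph{cardinality constraint} is a linear inequality between the sizes of concepts. Both may occur in the scope of modalities. An ABox over concept and role names, with Boolean connectives and modalities allowed, is a database.

We also consider $\mathcal{SHOIQ}$ and $\mathcal{SROIQ}$, which underlie OWL~1 and OWL~2~DL. For these, we assume that the role inclusions hold in all precisifications, that number restrictions use simple roles only, and that non-simple roles occur only positively in the ABox.

\begin{corollary}
With monodic standpoints, periodic number restrictions and cardinality constraints, knowledge base satisfiability is \NExp-complete for $\mathcal{ALCOIQB}^{\mathsf{Self}}$ and $\mathcal{SHOIQ}$, and \NTwoExp-complete for $\mathcal{SROIQ}$. In all three cases, the data complexity is NP-complete.
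\end{corollary}

\begin{proof}
The lower bounds come from \citet{Tob00}, \citet{Kaz08} and 3-colourability. For the upper bounds, we remove role chains as in \citet{DN05} and \citet{Kaz08}, and then apply Theorem~\ref{thm:main}.

After naming subconcepts, non-simple roles occur outside the ABox and the role inclusions only in axioms $A\sqsubseteq\exists R.B$ and $A\sqsubseteq\forall R.B$ that hold in all worlds. For each role $R$ there is a finite automaton that accepts exactly the role words whose inclusion in $R$ follows from the role inclusions. Its size is at most exponential \citep{HKS06}, and it is polynomial for $\mathcal{SHOIQ}$. Replace $A\sqsubseteq\forall R.B$ by the following axioms, with fresh names $X_f$ for the states: $A\sqsubseteq X_f$ for initial $f$, $X_f\sqsubseteq\forall R'.X_{f'}$ for each $R'$-transition from $f$ to $f'$, and $X_f\sqsubseteq B$ for final $f$. Then drop the inclusions into non-simple roles.

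A model of the original knowledge base expands to a model of the result: in each world, let $X_f$ contain the elements reached from $A$ along a path that can lead the automaton to $f$. Conversely, in a model of the result, close the non-simple roles under the role inclusions in each world. This changes no concept name or simple role, so it preserves the ABox and yields a model of the original. The transformation does not depend on the ABox.
\end{proof}

\section{Counting Precisifications Causes Trouble}\label{sec:graded}

Our logic counts domain elements but not worlds. The natural next step is to admit monodic \emph{graded modalities} $\Diamond^{\ge k}_{\mathsf e}\psi$, for $k\ge1$, which state that $\psi$ holds in at least $k$ worlds of $\sigma(\mathsf e)$. The proof of Theorem~\ref{thm:main} then breaks down, because it duplicates worlds.

\subsection{Undecidability with Periodic Counting}

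\citet{KSW26} showed that monodic \Ctwo{} is undecidable over the finite frames of the ``elsewhere'' modality. The next theorem is a standpoint version of their result, and it relies on the same kind of Diophantine encoding.

\begin{theorem}\label{thm:undec}
With the modalities $\Diamond_{\mathsf e}^{\ge2}$, finite satisfiability in monodic standpoint \Ctwo{} is undecidable. Hence so is satisfiability in monodic standpoint \FOP{} with these modalities.
\end{theorem}

\begin{proof}
Solvability over $\N$ of systems of equations $X=1$, $X+Y=W$ and $X\cdot Y=W$ is undecidable \citep{Mat93}. Represent each unknown by the size of a unary predicate, made rigid by $\forall x.(X(x)\to\Box_*X(x))$. In \Ctwo, a fresh binary predicate can serve as a bijection between two unary ones. So equality of sizes, and with it the first two kinds of equation, can be enforced.

For $X\cdot Y=W$, take a fresh standpoint $\mathsf s$ and fresh unary predicates $\pr{Pick}$ and $\pr{Part}$. Require in every world of $\mathsf s$ that $\pr{Pick}$ is a singleton subset of $X$, and that $\pr{Part}$ is a subset of $W$ of the same size as $Y$. Abbreviating $\Diamond_{\mathsf s}\psi\wedge\neg\Diamond^{\ge2}_{\mathsf s}\psi$ by $\Diamond^{=1}_{\mathsf s}\psi$, add
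\[
\forall x.\big(X(x)\to\Diamond^{=1}_{\mathsf s}\pr{Pick}(x)\big)\ \wedge\ \forall x.\big(W(x)\to\Diamond^{=1}_{\mathsf s}\pr{Part}(x)\big).
\]
Then $|\sigma(\mathsf s)|=|X|$, and $W$ is the disjoint union of $|\sigma(\mathsf s)|$ sets of size $|Y|$. So a finite model yields a solution. Conversely, a solution yields such a model over any sufficiently large finite domain and set of worlds.
\end{proof}

\subsection{Decidability over \Ctwo}

The reduction depends on the ability to enforce finiteness. Without that ability, compactness comes to our aid.

\begin{theorem}\label{thm:graded}
Satisfiability in monodic standpoint \Ctwo{} with graded modalities is decidable.
\end{theorem}

\begin{proof}
The logic translates into two-sorted first-order logic. Hence unsatisfiability is recursively enumerable, and every satisfiable sentence has a model with countably many elements and worlds. It remains to enumerate the satisfiable sentences.

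Simplify $\phi$ as in Lemma~\ref{lem:frugal}, using $\forall x.(\pr P_o(x)\to\Box_*\pr P_o(x))$ in place of the fact $\pr P_o(o)$. Define $\Sigma$ as before, with predicates $\pr P_\chi$ for the graded subformulae; Lemma~\ref{lem:sur} is unaffected. Let $\Tp$ be the set of 1-types that satisfy $\phi$. Let $\Spec\subseteq\Ninf^{\Tp}$ be the set of vectors that count the 1-types in a coherent configuration with all 1-types in $\Tp$. By Theorem~\ref{thm:census}, $\Spec$ is decidable. The $\Sigma$-structures in question are the models of a first-order sentence. By compactness, $\Spec$ therefore contains the limit of each of its sequences in which every coordinate is eventually constant or tends to $\infty$.

\smallskip\noindent\emph{Tables.}
A \emph{table} has non-empty countable sets of rows (worlds) and columns (elements), and a type from $\Tp$ in each cell. The type counts of each row must lie in $\Spec$, and each column must be \emph{good}: a type in it satisfies a subformula $\Diamond^{\ge k}\psi$ iff at least $k$ of its entries satisfy $\psi$. By Lemma~\ref{lem:sur}, $\phi$ is satisfiable iff a table exists.

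Let $\kappa\ge1$ bound the grades in $\phi$. Goodness depends only on the numbers of occurrences of the types, capped at $\kappa$. All entries of a good column have the same modal type. Call a type \emph{loose} if it satisfies each subformula $\Diamond^{\ge k}\psi$ whenever it satisfies $\psi$, and \emph{bounded} otherwise. A bounded type occurs fewer than $\kappa$ times in a good column. Adding loose entries of the column's modal type keeps the column good.

\smallskip\noindent\emph{Summaries.}
A \emph{summary} consists of a non-empty finite set $\Pi_0$, a finite set $\Lambda\subseteq\Spec$, and a countable set $\Delta$ of columns. Each column $u$ carries maps $f_u:\Pi_0\to\Tp$ and $r_u:\Tp\to\{0,\dots,\kappa\}$. We require the following.
\begin{enumerate}[label=(G\arabic*)]
\item\label{g1} For each $\pi\in\Pi_0$, the type counts of the row $(f_u(\pi))_{u\in\Delta}$ lie in $\Spec$.
\item\label{g2} For each $u$, the entries $f_u(\pi)$ together with $r_u(\mu)$ further copies of each type $\mu$ form a good column. We write $\Delta_T$ for the set of columns of modal type $T$.
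\item\label{g3} If $r_u(\mu)>0$, then $z_\mu>0$ for some $z\in\Lambda$.
\item\label{g4} For each $z\in\Lambda$ and each $T$, the $z_\mu$ with $\mu$ of modal type $T$ sum to $|\Delta_T|$. If $\Delta_T$ is infinite, then $z_\mu=\infty$ for some loose $\mu$ of modal type $T$.
\item\label{g5} If $z\in\Lambda$, $z_\mu>0$ and $\mu$ is bounded, then $r_u(\mu)>0$ for infinitely many $u$.
\end{enumerate}
A summary is specified by $\Pi_0$, $\Lambda$ and a multiplicity in $\Ninf$ for each pair $(f,r)$, and the conditions are decidable. So it suffices to show that a table exists iff a summary does.

Given a table, call a type \emph{recurrent} if it occurs in infinitely many rows. Let $\Pi_0$ be a non-empty finite set of rows that includes all rows containing a non-recurrent type. Let $f_u$ be the restriction of column $u$ to $\Pi_0$, and let $r_u$ count its other entries, capped at $\kappa$. For each recurrent type, choose an infinite sequence of distinct rows that contain it and whose type counts converge. Put the limit into $\Lambda$.

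Then \ref{g1}--\ref{g3} and the first part of \ref{g4} are immediate. Any finitely many columns have only loose entries in almost all rows. So if $\Delta_T$ is infinite, the number of loose entries of modal type $T$ tends to $\infty$ along each sequence, which completes \ref{g4}. For \ref{g5}, the type $\mu$ occurs in infinitely many rows outside $\Pi_0$, but only finitely often in each column.

Given a summary, add infinitely many new rows for each $z\in\Lambda$. We fill them so that their type counts are $z$, and so that each column $u$ receives exactly $r_u(\mu)$ copies of each bounded $\mu$ and at least $r_u(\mu)$ copies of each loose $\mu$. We treat each $\Delta_T$ separately and use only types of modal type $T$ in it. By \ref{g1} and \ref{g2}, the result is a table.

If $\Delta_T$ is finite, all types to be placed are loose, by \ref{g3} and \ref{g5}. For each $z$, we use every arrangement of the required entries on $\Delta_T$ in infinitely many rows. This suffices by \ref{g3}. If $\Delta_T$ is infinite, we perform the following tasks in an $\omega$-sequence, each infinitely often.
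\begin{itemize}
\item If a given cell of a row for $z$ is empty, enter a loose $\mu$ with $z_\mu=\infty$.
\item If a given row for $z$ has fewer than $z_\mu$ copies of $\mu$, enter $\mu$ in an untouched column $u$. If $\mu$ is bounded, choose $u$ with $r_u(\mu)>0$.
\item If a given column $u$ has fewer than $r_u(\mu)$ new copies of $\mu$, enter $\mu$ in an untouched row for some $z$ with $z_\mu>0$.
\end{itemize}
These tasks are possible by \ref{g4}, \ref{g5} and \ref{g3}, respectively. None of them exceeds a row count or the column count of a bounded type, and in the limit all requirements are met.
\end{proof}

\section{Conclusions and Future Work}

Periodic counting and global cardinality constraints can be added to monodic standpoint \Ctwo{} without leaving \NExp, and the data complexity of the resulting logic is NP-complete. The proof rests on an arithmetical description of the censuses of single worlds, which also determines the complexity of plain \FOP{} and carries over to $\mathbf K_n$ and $\mathbf{S5}_n$. Counting precisifications is a second decidable extension of monodic standpoint \Ctwo, but the two extensions cannot be combined.

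We leave two questions open. The proof of Theorem~\ref{thm:graded} gives no complexity bound, and we do not know the complexity of the graded logic. Also, our procedure works with integer constraints, so it does not provide the translation into plain OWL that \citet{GR25} ask for with a view to existing reasoners.

\begin{thebibliography}{99}\small

\bibitem[Artale et al.(2025)]{AHKMW25}
Artale, A.; Hampson, C.; Kontchakov, R.; Mazzullo, A.; and Wolter, F. 2025. Decidability in first-order modal logic with non-rigid constants and definite descriptions. arXiv:2509.08165.

\bibitem[Bednarczyk et al.(2021)]{BOPT21}
Bednarczyk, B.; Or{\l}owska, M.; Pacanowska, A.; and Tan, T. 2021. On classical decidable logics extended with percentage quantifiers and arithmetics. In \emph{Proc.\ FSTTCS}.

\bibitem[Benedikt, Kostylev, and Tan(2024)]{BKT24}
Benedikt, M.; Kostylev, E.~V.; and Tan, T. 2024. Two variable logic with ultimately periodic counting. \emph{SIAM Journal on Computing} 53(4). Conference version in \emph{Proc.\ ICALP 2020}.

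\bibitem[Benedikt, Lu, Perry, and Tan(2026)]{BLPT26}
Benedikt, M.; Lu, C.-H.; Perry, A.; and Tan, T. 2026. Deciding two-variable logic with global and local Presburger quantification. arXiv:2610.39108.

\bibitem[Benedikt, Lu, and Tan(2026)]{BLT26}
Benedikt, M.; Lu, C.-H.; and Tan, T. 2026. Analysis of logics with arithmetic. In \emph{Proc.\ CSL}. arXiv:2508.03574.

\bibitem[Demri and de Nivelle(2005)]{DN05}
Demri, S., and de Nivelle, H. 2005. Deciding regular grammar logics with converse through first-order logic. \emph{Journal of Logic, Language and Information} 14(3):289--329.

\bibitem[Eisenbrand and Shmonin(2006)]{ES06}
Eisenbrand, F., and Shmonin, G. 2006. Carath\'eodory bounds for integer cones. \emph{Operations Research Letters} 34(5):564--568.

\bibitem[G\'omez \'Alvarez and Rudolph(2021)]{GR21}
G\'omez \'Alvarez, L., and Rudolph, S. 2021. Standpoint logic: Multi-perspective knowledge representation. In \emph{Proc.\ FOIS}, 3--17.

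\bibitem[G\'omez \'Alvarez and Rudolph(2024)]{GR24}
G\'omez \'Alvarez, L., and Rudolph, S. 2024. Reasoning in SHIQ with axiom- and concept-level standpoint modalities. In \emph{Proc.\ KR}, 383--393.

\bibitem[G\'omez \'Alvarez and Rudolph(2025)]{GR25}
G\'omez \'Alvarez, L., and Rudolph, S. 2025. Putting perspective into OWL [sic]: Complexity-neutral standpoint reasoning for ontology languages via monodic S5 over counting two-variable first-order logic. arXiv:2508.00653.

\bibitem[G\'omez \'Alvarez, Rudolph, and Strass(2023)]{GRS23}
G\'omez \'Alvarez, L.; Rudolph, S.; and Strass, H. 2023. Tractable diversity: Scalable multiperspective ontology management via standpoint EL. In \emph{Proc.\ IJCAI}, 3258--3267.

\bibitem[Gr\"adel, Kolaitis, and Vardi(1997)]{GKV97}
Gr\"adel, E.; Kolaitis, P.~G.; and Vardi, M.~Y. 1997. On the decision problem for two-variable first-order logic. \emph{Bulletin of Symbolic Logic} 3(1):53--69.

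\bibitem[Hakimi(1965)]{Hak65}
Hakimi, S.~L. 1965. On the degrees of the vertices of a directed graph. \emph{Journal of the Franklin Institute} 279(4):290--308.

\bibitem[Horrocks, Kutz, and Sattler(2006)]{HKS06}
Horrocks, I.; Kutz, O.; and Sattler, U. 2006. The even more irresistible SROIQ. In \emph{Proc.\ KR}, 57--67.

\bibitem[Kazakov(2008)]{Kaz08}
Kazakov, Y. 2008. RIQ and SROIQ are harder than SHOIQ. In \emph{Proc.\ KR}, 274--284.

\bibitem[Kontchakov, Shkatov, and Wolter(2026)]{KSW26}
Kontchakov, R.; Shkatov, D.; and Wolter, F. 2026. Fusions of one-variable first-order modal logics. arXiv:2603.04512.

\bibitem[Kopczy\'nski and Tan(2015)]{KT15}
Kopczy\'nski, E., and Tan, T. 2015. Regular graphs and the spectra of two-variable logic with counting. \emph{SIAM Journal on Computing} 44(3):786--818.

\bibitem[Matiyasevich(1993)]{Mat93}
Matiyasevich, Y. 1993. \emph{Hilbert's Tenth Problem}. MIT Press.

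\bibitem[Pratt-Hartmann(2005)]{PH05}
Pratt-Hartmann, I. 2005. Complexity of the two-variable fragment with counting quantifiers. \emph{Journal of Logic, Language and Information} 14(3):369--395.

\bibitem[Pratt-Hartmann(2009)]{PH09}
Pratt-Hartmann, I. 2009. Data-complexity of the two-variable fragment with counting quantifiers. \emph{Information and Computation} 207(8):867--888.

\bibitem[Pratt-Hartmann(2010)]{PH10}
Pratt-Hartmann, I. 2010. The two-variable fragment with counting revisited. In \emph{Proc.\ WoLLIC}, 42--54.

\bibitem[Rudolph(2019)]{Rud19}
Rudolph, S. 2019. Presburger concept cardinality constraints in very expressive description logics. In \emph{Description Logic, Theory Combination, and All That}, LNCS 11560. Springer.

\bibitem[Tobies(2000)]{Tob00}
Tobies, S. 2000. The complexity of reasoning with cardinality restrictions and nominals in expressive description logics. \emph{Journal of Artificial Intelligence Research} 12:199--217.

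\end{thebibliography}
\end{document}
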